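\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\im}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\vj}{\vec\jmath}
\newcommand{\vO}{\vec\Omega}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sA}{\mathsf A}
\newcommand{\hA}{\widehat{\mathsf A}}
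\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\se}{\mathsf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bp}{\mathbf p}
\newcommand{\bT}{\mathbf T}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Quasi-periodic traveling gravity water waves\\
for every depth and every constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We construct small, smooth, linearly stable quasi-periodic traveling solutions of the
two-dimensional pure gravity water waves equations with constant vorticity, keeping gravity,
depth and vorticity {\it fixed}. This was known for irrotational waves on deep water. We obtain it
for {\it every} other value of the parameters, for a set of wave numbers of natural density one
and a set of amplitudes of density one at the origin. If the vorticity is not zero and the depth
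avoids a countable set, {\it all} finite sets of wave numbers are allowed, including opposite
ones. An explicit family of resonant vorticities shows that some exceptions are unavoidable.

\tableofcontents

\section{Introduction}

A finite superposition of plane waves solves the linearized water waves equations. It is a
classical question whether it is the leading term of an exact solution. For one plane wave the
answer is the Stokes wave. For several, the solution should be quasi-periodic in time, and small
divisors appear.

For pure gravity waves with constant vorticity, Berti, Franzoi and Maspero \cite{BFM} proved the
following. Given the depth, wave numbers with distinct moduli, and small amplitudes, a linearly
stable quasi-periodic traveling wave of Sobolev regularity exists if the vorticity lies in a
Cantor set of large measure. This set depends on the amplitudes, so the theorem does not decide
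the question for any given equation. Feola and Giuliani \cite{FG} treated a fixed equation,
that of irrotational waves on deep water, for generic wave numbers. They proposed the study of
the other models with the physical parameters kept fixed.

We carry this out for every depth and every constant vorticity. There are three obstacles:
($i$) the linear frequencies may be exactly resonant, so the divisors can be as small as a
power of the amplitude;
($ii$) the nonlinearity has higher order than the dispersion;
($iii$) a twist condition has to be verified, although the quartic normal form is not integrable
in general.

\paragraph{The water waves equations.}
The fluid fills $\{(x,y)\in\T\times\R:-h<y<\eta(t,x)\}$, where $\T=\R/2\pi\Z$ and
$h\in(0,\infty]$. Its velocity is $(-\gamma y,0)+\nabla\Phi$, where $\gamma\in\R$ is the
vorticity and $\Phi$ is harmonic, with $\Phi_y\to0$ as $y\to-h$. Let $\psi$ be the trace of
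$\Phi$ on the surface and $G(\eta)\psi:=(\Phi_y-\eta_x\Phi_x)|_{y=\eta}$. With gravity $g>0$
the equations are (see \cite{Wh,BFM})
\begin{equation}\label{ww}
\begin{cases}
\eta_t=G(\eta)\psi+\gamma\eta\eta_x\\
\psi_t=-g\eta-\dfrac{\psi_x^2}{2}+\dfrac{(\eta_x\psi_x+G(\eta)\psi)^2}{2(1+\eta_x^2)}
+\gamma\eta\psi_x+\gamma\pa_x^{-1}G(\eta)\psi\,.
\end{cases}
\end{equation}
Here $\eta$ has zero average, and $\psi$ and the second equation are taken modulo constants.

\paragraph{Linear water waves.}
For $j\in\Z\setminus\{0\}$ let $t_j:=\tanh(hj)$, which means $\sgn j$ if $h=\infty$, and
\[
G_j:=jt_j\,,\qquad \Omega_j:=\sqrt{gG_j+\tfrac14\gamma^2t_j^2}+\tfrac12\gamma t_j\,.
\]
A {\it wave vector} is a vector $\vj=(j_1,\dots,j_\nu)$ of distinct nonzero integers. Put
$\vO:=(\Omega_{j_a})_a$. For all squared amplitudes $I\in(0,\infty)^\nu$, the linearization of
\eqref{ww} at rest has the solution
\[
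U_I^{\rm lin}(\vj x-\vO t)\,,\qquad
U_I^{\rm lin}(\theta):=\sum_{a=1}^\nu2\sqrt{I_a}\,
\Big(\cos\theta_a\,,\ \frac{\Omega_{j_a}}{G_{j_a}}\sin\theta_a\Big)\,.
\]
We fix once and for all a large integer $\bar s$.

\begin{defn}{\bf (Persistence)}\label{def:pers}
The wave vector $\vj$ is {\it persistent} for $(g,\gamma,h)$ if there are $C>0$ and a Borel set
$\mathcal G\subset(0,\infty)^\nu$, with $r^{-\nu}|\mathcal G\cap[0,r]^\nu|\to1$ as $r\to0$,
such that the following holds for every $I\in\mathcal G$.
\begin{enumerate}
\item System \eqref{ww} has a solution $(\eta,\psi)=U_I(\vj x-\tO_It)$, where
$U_I\in C^\infty(\T^\nu,\R^2)$ has even first and odd second component, $\tO_I\in\R^\nu$ is
Diophantine, and
\[
\|U_I-U_I^{\rm lin}\|_{H^{\bar s}}+|\tO_I-\vO|\le C|I|\,.
\]
\item This solution is linearly stable. That is, for every solution $(\hat\eta,\hat\psi)$ of the
linearized equations, the good unknown $(\hat\eta,\hat\psi-\Phi_y|_{y=\eta}\hat\eta)$ stays bounded
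in $L^2\times\dot H^{1/2}$ for all times, modulo the $\nu$ phase shifts $\pa_{\theta_a}U_I$.
\end{enumerate}
\end{defn}

\begin{thm}{\bf (Every depth and every vorticity)}\label{thm:A}
Let $g>0$, $\gamma\in\R$, $h\in(0,\infty]$, with $(\gamma,h)\ne(0,\infty)$, and let $\nu\ge1$. Then
\[
\lim_{R\to\infty}(2R)^{-\nu}\,\#\{\vj\in\Z^\nu\cap[-R,R]^\nu:\ \vj\text{ is persistent}\}=1\,.
\]
\end{thm}

The pair $(\gamma,h)=(0,\infty)$ is the one treated in \cite{FG}. The next theorem prescribes
the wave vector.

\begin{thm}{\bf (Every wave vector)}\label{thm:B}
\begin{enumerate}
\item Let $\gamma\neq0$, $h<\infty$, and let $e^h$ be transcendental over $\Q(\gamma^2/g)$.
Then every wave vector is persistent.
\item Let the entries of $\vj$ have distinct moduli. There is a finite set
$\mathcal D\subset(0,\infty)$ such that $\vj$ is persistent whenever
$h\in(0,\infty]\setminus\mathcal D$ and $\gamma^2/g$ is transcendental over $\Q(e^{-h})$.
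\end{enumerate}
For a given $\vj$, persistence also holds at all nearby depths in item 1, and at all nearby
vorticities in item 2. Hence the exceptional depths, respectively vorticities, lie in a closed
countable set.
\end{thm}

One would like every wave vector to persist for all values of the parameters. This is false.

\begin{thm}{\bf (Resonant vorticities)}\label{thm:C}
Let $h=\infty$, let $n_1\neq4n_2$ be positive integers, and
\[
\gamma=\sqrt g\,\frac{4n_2-n_1}{\sqrt{6(n_1+2n_2)}}\,.
\]
Then $\vj=(n_1,-n_2)$ is not persistent. In fact there is no sequence of solutions
$U(\vj x-\tO t)$ with $\tO\to\vO$ and $\|U-U_I^{\rm lin}\|_{H^{\bar s}}=o(|I|^{1/2})$, where
$I\to0$ and $I_1/I_2$ stays in a compact subset of $(0,\infty)$.
\end{thm}

We comment first on the statements.
\\[1mm]
\indent 1) {\it Comparison with \cite{BFM}.}
The equation no longer changes with the amplitude, and no depth or vorticity is excluded in
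Theorem \ref{thm:A}. Theorem \ref{thm:B}-1 drops the condition of distinct moduli. It also
uses the depth as a parameter for $\gamma\ne0$, which is left open at the end of Section 4 of
\cite{BFM}. The conditions are explicit: by Lindemann's theorem, if $g,\gamma,h$ are nonzero
rational numbers, then every wave vector is persistent.
\\[1mm]
\indent 2) {\it What is not proved.}
We do not determine the exceptional sets exactly, and we do not treat opposite wave numbers on
deep water. We do not know whether $\mathcal D$ can be taken empty. For a prescribed $\vj$ and
$h\in\mathcal D$ the theorem of \cite{BFM} applies, while Theorem \ref{thm:B}-2 does not.
\\[1mm]
\indent The proof rests on the following ideas.
\\[1mm]
\indent 3) {\it Lagrangian coordinates.}
We parametrize the surface by fluid particles, as is customary for the Cauchy problem \cite{Wu},
and we add their mean drift to the unknowns. The linearized operator then contains no transport
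term.
\\[1mm]
\indent 4) {\it Floquet solutions in place of reducibility.}
We construct the wave together with a Riesz basis of Floquet solutions. The low modes start from
a Stokes expansion and the high modes from a WKB expansion. The leading WKB phase is the one
behind the conjugations in \cite{AB,BBHM,BFM}. A single contraction argument improves both the
wave and the basis. The nested parameter cubes and Galerkin truncations come from Craig--Wayne
\cite{CW} and Bourgain \cite{Bo}. The use of derivatives of the torus as a frame goes back to
\cite{LGJV,BB}.
\\[1mm]
\indent 5) {\it Finitely many conditions.}
The scheme needs a twist condition and the absence of resonances up to a finite order
(Theorem \ref{KAM}). We check the twist in three limiting regimes. For Theorem \ref{thm:A} we then
count the resonant wave vectors as lattice points on convex curves.

\paragraph{Related literature.}
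Time periodic standing gravity waves on deep water were constructed in \cite{IPT}. Quasi-periodic
standing waves were obtained in \cite{BM,BBHM}, traveling gravity-capillary waves in \cite{BFM0},
and three-dimensional traveling waves in \cite{FMT}. These four works select a physical parameter
in a Cantor set; see the survey \cite{Be}. On deep irrotational water the nontrivial resonant
four-wave coefficients vanish \cite{DZ}, a fact used in \cite{FG}. Quartic normal forms with
vorticity are studied in \cite{GKS,LMMT}. Langella, Maspero, Murgante and Terracina \cite{LMMT}
point out their non-integrability, and prove growth of Sobolev norms for $h=\infty$ and
$\gamma^2/g\in\Q\setminus\{0\}$. By Theorem \ref{thm:A}, those equations also carry linearly stable
invariant tori of every dimension.

\section{Lagrangian structure and linearization}\label{sec:lag}

Rescaling $t$ and $\psi$ we assume $g=1$. This replaces $\gamma$ by $\gamma/\sqrt g$. We write
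$\pi_0$ for the space average, $\pi_0^\perp:={\rm Id}-\pi_0$ and $D:=-\im\pa_\alpha$.

Let $u=(X,Y,\Psi)$ be a small function of $\alpha\in\T$ with $\pi_0Y=\pi_0\Psi=0$. Put
\[
x:=\alpha+X\,,\qquad y:=Y-\pi_0(YX_\alpha)\,,\qquad \eta\circ x:=y\,,\qquad\psi\circ x:=\Psi\,,
\]
so that $\int\eta\,dx=0$. Define the operator $\cT=\cT(u)$, with values of zero average, by
$\pa_\alpha\cT[f\circ x]=x_\alpha\,(G(\eta)f)\circ x$. Thus $\cT(0)=-\im\tanh(hD)$. The trace
$(V,B)$ of $\nabla\Phi$ is determined by
\[
Vx_\alpha+By_\alpha=\Psi_\alpha\,,\qquad Bx_\alpha-Vy_\alpha=\pa_\alpha\cT\Psi\,.
\]
Consider the equation $u_t=\cX(u)$, where
\[
\cX(u):=\Big(V-\gamma y\,,\ \pi_0^\perp B\,,\
\pi_0^\perp\big[\tfrac12(V^2+B^2)-y+\gamma\cT\Psi\big]\Big)\,.
\]
Differentiating $\int yx_\alpha\,d\alpha=0$ shows that its solutions satisfy $y_t=B$. The chain
rule then shows that $(\eta,\psi)$ solves \eqref{ww}.

Given a variation $\hat u$, with induced variation $\hat y$ of $y$, we set
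\[
P(u)\hat u:=(\kappa,\rho,\phi):=\big(\hat X/x_\alpha\,,\ x_\alpha\hat y-y_\alpha\hat X\,,\
\pi_0^\perp(\hat\Psi-V\hat X-B\hat y)\big)\,,\qquad P'(u)\hat u:=(\rho,\phi)\,.
\]
Then $\pi_0\rho=0$, $P(0)={\rm Id}$ and, with $\mathbf e:=(1,0,0)$,
\begin{equation}\label{transl}
P(u)(\mathbf e+u_\alpha)=\mathbf e\,.
\end{equation}

\begin{lem}{\bf (Triangular form)}\label{lem:tri}
There is a linear operator $\mathcal C(u)$ such that
\[
P\,d\cX+dP[\cX]=\begin{pmatrix}0&\mathcal C\\0&\cA\end{pmatrix}P\,,\qquad
\cA\begin{pmatrix}\rho\\\phi\end{pmatrix}:=
\begin{pmatrix}\pa_\alpha\cT\phi\\-\pi_0^\perp(\fa\rho)+\gamma\cT\phi\end{pmatrix},\qquad
\fa:=\frac{1+dB[\cX]}{x_\alpha}\,.
\]
\end{lem}

\begin{proof}
Applied to $\hat u$, the left-hand side is $\pa_t(P\hat u)$ at an instant where $u_t=\cX$ and
$\hat u_t=d\cX\hat u$. Let $\hat\eta,\hat\psi$ be the Eulerian variations,
$\hat\phi:=\hat\psi-B\hat\eta$ and $\widetilde V:=V-\gamma\eta$. The shape derivative formula
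$dG(\eta)[\hat\eta]\psi=-G(\eta)(B\hat\eta)-\pa_x(V\hat\eta)$ of \cite{La} gives, as in
\cite[Section 7.1]{BFM},
\[
\hat\eta_t+\pa_x(\widetilde V\hat\eta)=G(\eta)\hat\phi\,,\qquad
\hat\phi_t+\widetilde V\hat\phi_x+(1+B_t+\widetilde VB_x)\hat\eta=\gamma\pa_x^{-1}G(\eta)\hat\phi\,.
\]
Since $\rho=x_\alpha\,\hat\eta\circ x$, $\phi=\pi_0^\perp(\hat\phi\circ x)$ and
$x_t=\widetilde V\circ x$, this reads $\pa_t(\rho,\phi)=\cA(\rho,\phi)$. Finally $x_\alpha\kappa_t$
is the Eulerian variation of $\widetilde V$, which depends only on $(\rho,\phi)$.
\end{proof}

\subsection{Linearization at the equilibrium}

The eigenvalues of $\cA(0)$ are the numbers $-\im\lambda$, where $p=(k,\lambda)$ runs over the
set of {\it modes}
\[
\Gamma:=\{(k,\lambda)\in(\Z\setminus\{0\})\times\R:\ \lambda^2\coth(hk)-\gamma\lambda=k\}
=\{\pm(j,\Omega_j):j\ne0\}\,.
\]
Each $k$ carries one positive and one negative root, so $\Gamma$ has two {\it branches}. The
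eigenfunctions are $e^{\im k\alpha}w_p^0$, with $w_p^0:=|k|^{-1/2}(G_k/\lambda,-\im)$. Let $\sM(k)$
be the matrix whose columns are the two vectors $w_p^0$, and write $w_p^0=\sM(k)e_p$, where
$e_p$ is the basis vector of $\mathbb C^2$ attached to the branch of $p$. The matrix
${\rm diag}(1,|k|^{1/2})\sM(k)$ and its inverse are bounded, and its derivative is $O(|k|^{-3/2})$.
Hence $\sM(D)$ is an isomorphism from $L_0^2\times L_0^2$ onto $\mathcal H:=L_0^2\times H_0^{1/2}$
(the index $0$ means zero average), and
\begin{equation}\label{Mk}
|\sM(k+n)^{-1}\sM(k)-{\rm Id}|\le C|n|/|k|\,,\qquad k,\,k+n\neq0\,.
\end{equation}

\begin{lem}{\bf (No resonant triads)}\label{lem:triad}
The sum of two modes is never a mode. This remains true for real wave numbers.
\end{lem}

\begin{proof}
As $\Gamma=-\Gamma$, we may assume $k_3=k_1+k_2$ and $\lambda_3=\lambda_1+\lambda_2$, with all
$k_i>0$. On each branch $|\lambda|$ increases with $k$, because $\coth(hk)$ does not increase.
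Also $|\lambda|/k$ decreases strictly, because $k\coth(hk)$ increases. The second fact excludes
$\lambda_1\lambda_2>0$ and the first excludes $\lambda_1\lambda_2<0$.
\end{proof}

The {\it tangential} modes are $\pm p_a$, where $p_a:=(j_a,\Omega_{j_a})$. The other modes form
the set $\Gamma^\perp$. We put $\Gamma^*:=\Gamma^\perp\cup\{(0,0)\}$,
$\ell\cdot\bp:=\sum\ell_ap_a$ and $|\ell|:=\sum|\ell_a|$.

\begin{defn}{\bf (Non-resonance)}
The vector $\vj$ is {\it non-resonant up to order $n$} if $\vO\cdot\ell\ne0$ and
$p+\ell\cdot\bp\ne p'$ for all $\ell\in\Z^\nu$ with $0<|\ell|\le n$ and all $p,p'\in\Gamma^*$.
\end{defn}

If $k'=k+\vj\cdot\ell$ and $|k|\to\infty$, then $|\lambda-\lambda'|$ tends to $0$ or to $\infty$.
Therefore non-resonance up to order $n$ is an open condition on the parameters, and it implies
\begin{equation}\label{lowdiv}
|\vO\cdot\ell+\lambda-\lambda'|\ge c>0\qquad\text{for }0<|\ell|\le n\,,\ \ p,p'\in\Gamma^*,\ \
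k'=k+\vj\cdot\ell\,.
\end{equation}

\section{Functional setting}

Let $\vf\in\T^\nu$ and $\theta:=\vj\alpha-\vf$. The {\it sector} $k\in\Z$ consists of the functions
$e^{\im k\alpha}f(\theta)$, which we identify with $f=\sum f_\ell e^{\im\ell\cdot\theta}$. There $D$
is the multiplier $k+\vj\cdot\ell$. Sector $0$ consists of the traveling waves. For $\sigma,s\ge0$ we
use the algebra norms
\[
\|f\|_{\sigma,s}:=\sum_\ell|f_\ell|e^{\sigma|\ell|}(1+|\ell|)^s\,,\qquad\|f\|_\sigma:=\|f\|_{\sigma,0}\,.
\]
The norm $\|f\|_{\sigma,s}$ is controlled by the $C^{s+\nu+1}$ norm on the strip
$|{\rm Im}\,\theta_a|\le\sigma$. We denote by $\Pi_N$ the projection on trigonometric polynomials
of degree $|\ell|\le N$.

\begin{lem}{\bf (Dirichlet--Neumann)}\label{lem:DN}
Let $s,r\ge0$. The operator $\mathcal R(u):=\cT(u)-\cT(0)$ extends holomorphically to the complex
traveling waves with $\|u\|_{\sigma,s+r+3}$ small. In every sector
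\[
\|\mathcal R(u)f\|_{\sigma,s}\le C\|u\|_{\sigma,s+r+3}\,\|\langle D\rangle^{-r}f\|_{\sigma,s}\,.
\]
The constants do not depend on $\sigma$ or on the sector.
\end{lem}

\begin{proof}
Let $u$ and $f$ be real, $Z:=x+\im y$ and $Z^*:=x-\im y-2\im h$. Up to a constant,
$H:=f-\im\cT f$ is the trace of a periodic holomorphic function which is real on the bottom.
Schwarz reflection and Cauchy's formula give, modulo constants,
\[
\pi\im H(\alpha)=\int\bar H(\beta)\,\pa_\beta\log\sin\tfrac{Z^*(\beta)-Z(\alpha)}2\,d\beta
-{\rm p.v.}\!\int H(\beta)\,\pa_\beta\log\sin\tfrac{Z(\beta)-Z(\alpha)}2\,d\beta\,,
\]
without the first integral if $h=\infty$. Move the integrals corresponding to $u=0$ to the left,
which becomes $2\pi\im\,1_{D>0}(H-e^{-2hD}\bar H)$. Taking real parts we obtain
\begin{equation}\label{inteq}
\mathcal Rf=\mathcal K_1f+\mathcal K_2\cT f\,.
\end{equation}
Up to the bounded factor $\pi_0^\perp(1+e^{-2h|D|})^{-1}$, the kernels of $\mathcal K_i$ are linear
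combinations of
\[
\pa_\beta\log\big(\cos\tfrac\delta2+\cot\tfrac{\beta-\alpha}2\,\sin\tfrac\delta2\big)\,,\qquad
\pa_\beta\log\big(\cos\tfrac{\delta^*}2+\cot\tfrac{\beta-\alpha-2\im h}2\,\sin\tfrac{\delta^*}2\big)
\]
and their conjugates. Here $\delta:=(X+\im y)(\beta)-(X+\im y)(\alpha)$ and
$\delta^*:=(X-\im y)(\beta)-(X+\im y)(\alpha)$.

Regard the kernels as functions of $(\theta,\zeta)$, $\zeta:=\beta-\alpha$, and use the Wiener
algebra with weight $e^{\sigma|\ell|}(1+|\ell|)^s(1+|n|)^{r+1}$, where $n$ is dual to $\zeta$. The
function $(e^{\im j\zeta}-1)\cot(\zeta/2)$ is a sum of $2|j|$ unimodular exponentials of degree at most
$|j|$. So $\delta\cot(\zeta/2)$, like $\delta$ and $\delta^*$, has norm $O(\|u\|_{\sigma,s+r+3})$.
The logarithms and their conjugates are therefore convergent power series in $(X,y)$ in this
algebra. An operator with kernel $K(\theta,\zeta)$ multiplies $e^{\im k\alpha}$ by $2\pi$ times the
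$(-k)$-th Fourier coefficient of $K$ in $\zeta$. Hence the $\mathcal K_i$ satisfy the stated bound.
By \eqref{inteq}, so does $\mathcal R=({\rm Id}-\mathcal K_2)^{-1}(\mathcal K_1+\mathcal K_2\cT(0))$.
\end{proof}

It follows that $\cX$, $P^{\pm1}$, $\fa$, $\cA$ and $\mathcal C$ are holomorphic in $u$ in these norms,
uniformly in $\sigma$, with the loss of a fixed number of derivatives.

We look for solutions $u(\vj\alpha-\omega t)+mt\,\mathbf e$, where $m$ is the drift of the surface
particles. From now on $\pa_t:=-\omega\cdot\pa_\theta$. The equation for $\bu=(u,\omega,m)$ is
\[
F(\bu):=\pa_tu+m\mathbf e-\cX(u)=0\,,
\]
and the Eulerian frequency is $\tO:=\omega+m\vj$. Put $\cL:=\pa_t-\cA(u)$. By Lemma \ref{lem:tri}
and \eqref{transl}, if $P\hat u=(\kappa,w)$, then
\begin{equation}\label{dF}
P\,dF[\hat u,\hat\omega,\hat m]=(\pa_t\kappa-\mathcal Cw+\hat m\,,\ \cL w)
-(\hat\omega+\hat m\vj)\cdot P\pa_\theta u-dP[F]\hat u\,.
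\end{equation}
A {\it Floquet pair} in sector $k$ is a solution $(w,\mu)$ of $(\cL-\im\mu)w=0$.

We call $\bu$ {\it symmetric} if it is real and $(X,Y,\Psi)$ is (odd, even, odd) in $\theta$. By
reversibility $F(\bu)$ is then real and (even, odd, even). We call $(w,\mu)$, with $w=(\rho,\phi)$,
{\it symmetric} if $\mu$ and the Fourier coefficients of $\rho$ and $\im\phi$ are real. If $\bu$ is
symmetric, $\im\cL$ preserves this property of $w$.

\section{Frequency shifts and twist}

\subsection{Stokes expansions}

Let $z_a:=\sqrt{I_a}e^{\im\theta_a}$ and $\bar z_a:=\sqrt{I_a}e^{-\im\theta_a}$, also for complex $I$.

\begin{lem}\label{lem:formal}
Let $\vj$ be non-resonant up to order $n_0+1$.
\begin{enumerate}
\item There is a symmetric $\bu_0$, polynomial in $(z,\bar z)$ of degree at most $n_0$, with
$(\omega,m)=(\vO,0)+O(I)$ depending only on $I$ and $(Y,\Psi)=U_I^{\rm lin}+O(I)$, such that
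$\|F(\bu_0)\|_{1}\le C|I|^{(n_0+1)/2}$.
\item For $p\in\Gamma^\perp$ there is a symmetric polynomial pair $(w_p,\mu_p)$ in sector $k$, equal
to $(w_p^0,\lambda)$ at $z=0$, with $\mu_p$ depending only on $I$. Its coefficients of degree $d$
are $O(|k|^d)$, and $\|(\cL-\im\mu_p)w_p\|_1\le C|k|\,(k^2|I|)^{(n_0+1)/2}$ if $k^2|I|$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
We solve degree by degree. Consider a monomial with harmonic $\ell$, $|\ell|\le n_0$.

In item 1, the $2\times2$ system for $(Y,\Psi)$ is absent if $\vj\cdot\ell=0$. Otherwise it is
invertible unless $\ell\cdot\bp\in\Gamma$, and by non-resonance this means $\ell=\pm e_a$. In that
case the eigenvalue is simple, and a correction of $\omega_a$ removes the obstruction. The equation
for $X$ has the divisor $\vO\cdot\ell\ne0$ if $\ell\ne0$, and it determines $m$ if $\ell=0$.

In item 2 we use the basis $w^0_{p'}$, $k'=k+\vj\cdot\ell$. In it the Taylor coefficients of $\cA$ are
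$O(|k|)$. The divisors are bounded below by \eqref{lowdiv}; if $p'=\pm p_a$, replace $(\ell,p')$ by
$(\ell\mp e_a,0)$. The only exception is $(\ell,p')=(0,p)$, which determines $\mu_p$. All these steps
respect the symmetry.
\end{proof}

For any $p=(k,\lambda)\in\R^2$ with $k\ne0$ define the even functions
\[
\sK(p):=k\coth(hk)\,,\qquad v(p):=\lambda\coth(hk)-\frac\gamma2\,,\qquad
d(p):=\frac{\lambda^2\coth(hk)-\gamma\lambda}{k}-1\,.
\]
On $\Gamma$ we have $d=0$, $\pa_\lambda d=2v/k$ and $v^2=\sK+\gamma^2/4$. For $q=(k_q,\lambda_q)$ put
\[
T(p,q):=\lambda^2+\lambda\lambda_q+\lambda_q^2-v(p)v(q)-(v(p)+v(q))\,v(p+q)-\gamma^2/4\,.
\]
For four modes $q_i=(k_i,\lambda_i)$ with zero sum, and $v_i:=v(q_i)$, put
\begin{equation}\label{vertex}
\cV:=\sum_{\{ij|i'j'\}}\Big[\sK(q_i+q_j)(v_i+v_j)(v_{i'}+v_{j'})
-\frac{T(q_i,q_j)T(q_{i'},q_{j'})}{d(q_i+q_j)}\Big]-\sum_{i\ne j}k_i\lambda_i\Big(v_j-\frac\gamma6\Big)\,.
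\end{equation}
The first sum runs over the three pairings, omitting those with $k_i+k_j=0$. Its denominators do not
vanish, by Lemma \ref{lem:triad}. We write $Q(p,q):=\cV(p,-p,q,-q)$. Finally, for $q\in\Gamma$,
\[
\vs:=k_q/\lambda_q\,,\qquad\se:=\lambda_q^2-\vs^2\,,\qquad m'(q):=2\vs(\lambda_q^2+\vs^2)\,,\qquad
c'(q):=-\tfrac14\se\,(\lambda_q^2+3\vs^2)\,.
\]

\begin{lem}{\bf (Frequency shifts)}\label{lem:shift}
Let $\langle\cdot\rangle$ be the average in $\theta$. Up to $O(|I|^2)$, the expansions of Lemma
\ref{lem:formal} satisfy
\begin{gather*}
m=\sum_bm'(p_b)I_b\,,\qquad\langle\sqrt\fa\,\rangle=1+\sum_bc'(p_b)I_b\,,\qquad
\mu_p+km=\lambda-\frac k{2v(p)}\sum_bQ(p,p_b)I_b\,,\\
\tO=\vO+\sA I\,,\qquad\sA_{ab}:=-\frac{j_a}{2v(p_a)}\,\frac{Q(p_a,p_b)}{1+\delta_{ab}}\,.
\end{gather*}
\end{lem}

\begin{proof}
At first order, for the mode $q$, one has $X_t=\vs Y$, $X_\alpha=-\vs^2Y$ and $\pa_\alpha=-\vs\pa_t$.
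Averaging $Vx_\alpha+By_\alpha=\Psi_\alpha$ and using $\langle yx_\alpha\rangle=0$ gives
$m=-\langle X_tX_\alpha+y_ty_\alpha\rangle$. Moreover $\fa=(1+y_{tt})/(1+X_\alpha)$, so at second order
$\langle\sqrt\fa\,\rangle=1-\frac18\langle(y_{tt}-X_\alpha)(y_{tt}+3X_\alpha)\rangle$. This proves the first
two formulas.

In Eulerian variables the expansions become formal solutions of \eqref{ww} and of its
linearization, with frequencies $\tO$ and $\mu_p+km$. System \eqref{ww} is the Euler--Lagrange system of
\[
\iint\psi(\eta_t-\gamma\eta\eta_x)-\tfrac12\psi G(\eta)\psi+\tfrac\gamma2\eta\,\pa_x^{-1}\eta_t
-\tfrac12\eta^2-\tfrac{\gamma^2}6\eta^3\,.
\]
We eliminate $\psi$ using the expansion of \cite{CS}, in which $G_0=G(0)$:
\[
G(\eta)=G_0+(D\eta D-G_0\eta G_0)-\tfrac12(D^2\eta^2G_0+G_0\eta^2D^2-2G_0\eta G_0\eta G_0)+\cdots.
\]
With $\mathsf v:=\pa_xG_0^{-1}\eta_t$ and $W:=\pi_0^\perp(\eta\mathsf v-\gamma\eta^2/2)$, the density becomes, up
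to degree four,
\[
\tfrac12\eta\,d\,\eta+\tfrac12\eta\big(\eta_t^2-\mathsf v^2+\gamma\eta\mathsf v-\tfrac13\gamma^2\eta^2\big)
+\tfrac12W\sK W-\eta^2\eta_{tx}\big(\tfrac12\mathsf v-\tfrac13\gamma\eta\big)\,,
\]
where $d$ and $\sK$ act as multipliers on $e^{\im(kx-\lambda t)}$. The third differential is $T$. The
fourth differential is \eqref{vertex} without the fractions. The second order terms of $\eta$ are
$-T(q_1,q_2)\eta_{q_1}\eta_{q_2}/(2d(q_1+q_2))$, summed over ordered pairs, and inserting them produces the
fractions. So the third order equation for the coefficient of a mode $p$ whose frequency is shifted
by $\delta\lambda$ is
\begin{equation}\label{third}
\frac{2v(p)}k\,\delta\lambda\,\eta_p+\frac16\sum_{q_1+q_2+q_3=p}\cV(q_1,q_2,q_3,-p)\,
\eta_{q_1}\eta_{q_2}\eta_{q_3}=0\,.
\end{equation}
By non-resonance only the triples $(p,p_b,-p_b)$ contribute. They have six orderings, or three if
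$p=p_b$. This gives the other two formulas.
\end{proof}

We shall divide all frequencies by $\langle\sqrt\fa\,\rangle$. The gradients at $I=0$ of the resulting
tangential and normal frequencies are
\begin{equation}\label{hatA}
\hA_{ab}:=\sA_{ab}-j_am'(p_b)-\Omega_{j_a}c'(p_b)\,,\qquad
(\beta_p)_b:=-\frac{k\,Q(p,p_b)}{2v(p)}-km'(p_b)-\lambda c'(p_b)\,.
\end{equation}
Note that $\beta_{-p}=-\beta_p$. We put $\beta_0:=0$.

\begin{lem}{\bf (Asymptotics)}\label{lem:asym}
Let $p,q\in\Gamma$ and $Z:=2\lambda-\gamma-\vs$. If $h=\infty$ and $k>|k_q|$, then
\begin{equation}\label{Qhigh}
Q(p,q)+2v(p)m'(q)=2\vs^2\se+2\se^2\,\frac{k-\vs Z}{Z^2-\lambda_q^2}\,.
\end{equation}
If $h<\infty$, this holds up to $O(e^{-hk})$ as $k\to+\infty$. Consequently, with $q=p_b$,
\begin{equation}\label{betalim}
(\beta_p)_b=\tfrac14\vs\se^2-\tfrac\gamma2c'(q)+O(k^{-1/2})\,.
\end{equation}
The errors are uniform, also for real wave numbers, if $\gamma$, $1/h$ and $k_q^{\pm1}$ are bounded.
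\end{lem}

\begin{proof}
Replace $\coth(hk)$ and $\coth(h(k\pm k_q))$ by $1$. Then $k=\lambda^2-\gamma\lambda$ and
$2v(p)=Z+\vs$. Since $v(q)=\vs+\gamma/2$ and $k_q=\vs\lambda_q$, we find
\[
v(p)+v(q)=\lambda+\vs\,,\qquad T(p,\pm q)=\se-\vs(Z\pm\lambda_q)\,,\qquad
(k\pm k_q)\,d(p\pm q)=\pm\lambda_q(Z\pm\lambda_q)\,.
\]
The terms of $Q$ without denominator add up to $2k\vs^2-2\vs\lambda_q^2(\vs+2v(p))$, while
\[
\sum_\pm\frac{T(p,\pm q)^2}{d(p\pm q)}=2k\vs^2+2\vs^3Z-4\vs^2\se-2\se^2\frac{k-\vs Z}{Z^2-\lambda_q^2}\,.
\]
Subtracting gives \eqref{Qhigh}. As $4k=(Z+\vs)^2-\gamma^2$, its right-hand side equals
$-2c'(q)-\vs\se^2/Z+O(Z^{-2})$. Insert this in \eqref{hatA} to get \eqref{betalim}.
\end{proof}

\subsection{Non-degeneracy}

Put $\Delta:=\det\sA\,\det\hA$. If $\Delta\ne0$, put
$\Lambda:=\sup_{p\in\Gamma^\perp}|\hA^{-\top}\beta_p|$. By Lemma \ref{lem:asym}, $\Lambda$ is finite
and locally bounded in the parameters. Since $Q$ is even in each argument, we evaluate it below on
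modes with positive wave numbers.

\begin{lem}{\bf (Twist)}\label{lem:twist}
\begin{enumerate}
\item For every $\vj$ and $\gamma$ we have $\Delta\ne0$ if $h$ is small enough.
\item If $h=\infty$ and the $|j_a|$ are distinct, $\Delta$ is not identically zero in $\gamma$.
\item If $(\gamma,h)=(0,\infty)$, then $\Delta\ne0$ for almost every $\vj\in\R^\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiply row $a$ of $\sA$ and of $\hA$ by $-2v(p_a)/j_a$. The first matrix becomes
$\mathsf Q:=(Q(p_a,p_b)/(1+\delta_{ab}))$. The second becomes $\mathsf Q+\mathsf Q'$, where
$\mathsf Q'_{ab}:=2v(p_a)\big(m'(p_b)+c'(p_b)\Omega_{j_a}/j_a\big)$.

1. As $h\to0$, the phase speeds on the two branches are
$\lambda/k=c_\pm(1-h^2k^2/6+o(h^2))$, with $c_\pm\sim\pm\sqrt h$ independent of $k$, and
$v\sim\pm h^{-1/2}$. If $p,q$ are on the same branch, then $T(p,\pm q)\sim-3/h$ and
$d(p\pm q)\sim\pm h^2kk_q$. So the two fractions in $Q$ cancel at order $h^{-4}$, except when $p=q$,
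where one of them is omitted. If $p,q$ are on opposite branches, $d(p\pm q)$ has a nonzero limit and
$T=O(h^{-1})$. The other terms of $Q$, and $\mathsf Q'$, are $O(h^{-2})$. Thus $h^4\mathsf Q$ and
$h^4(\mathsf Q+\mathsf Q')$ tend to ${\rm diag}(-9/(2j_a^2))$.

2. The determinants are rational functions of $\gamma$ and of
$v(p_a)=\pm\sqrt{|j_a|+\gamma^2/4}$. These roots have distinct branch points, so by analytic
continuation we may choose all the signs negative. Let $\gamma\to+\infty$. Then
$\lambda\sim-k/\gamma$ and $T\sim-\gamma^2$. Moreover $d(p+q)\sim2kk_q/(\gamma^2(k+k_q))$, and
$d(p-q)\sim-2k_q/\gamma^2$ for $k>k_q$. The other terms of $Q$, and $\mathsf Q'$, are $O(\gamma^4)$.
After multiplication by $-2\gamma^{-6}$ both matrices tend to $(\min\{|j_a|^{-1},|j_b|^{-1}\})$. This is
the Gram matrix of the indicator functions of $[0,|j_a|^{-1}]$, hence it is invertible.

3. Here $\se=c'=0$ and $Q(p,p)=-8k^2$. Assume the $|j_a|$ distinct. By \eqref{Qhigh},
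$\mathsf Q+\mathsf Q'$ is triangular with diagonal entries $4j_a^2$, and
\[
\mathsf Q_{ab}=-4v(p_a)v(p_b)\big(2\min\{|j_a|,|j_b|\}-\delta_{ab}|j_a|\big)\,.
\]
For each ordering of the $|j_a|$, the determinant of the last factor is a polynomial in the $|j_a|$
which is congruent to $\prod|j_a|$ modulo $2$. So it is not the zero polynomial.
\end{proof}

\begin{lem}{\bf (Non-resonance)}\label{lem:nonres}
Under the assumptions on $\gamma$, $h$, $\vj$ of either item of Theorem \ref{thm:B} (disregarding
$\mathcal D$), the vector $\vj$ is non-resonant up to every order.
\end{lem}

\begin{proof}
A resonance gives a nontrivial integer relation $\sum a_j\Omega_j=0$. The left-hand side is algebraic
in $\gamma$ and $e^{-h}$. By transcendence it vanishes identically, in $h$ for item 1 and in
$\gamma$ for item 2. Write $\Omega_{\pm n}=\sqrt{R_n}\pm\gamma t_n/2$, where
$R_n:=nt_n+\gamma^2t_n^2/4$.

1. At $h=\im\pi/n$ the function $R_n$ has a simple zero. For $0<n'<n$, the function $R_{n'}$ is
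finite and nonzero there, or has a double pole. Continuing around this point, we get $a_n+a_{-n}=0$
for all $n$ by descending induction. Then $\sum_{n>0}a_nt_n\equiv0$, and the poles $h=\im\pi/(2n)$ give
$a=0$.

2. The branch points $\gamma^2=-4n/t_n$ are distinct. So again $a_n+a_{-n}=0$ and
$\sum_{n>0}a_nt_n=0$. If $a_n\ne0$, one of $\pm n$ is not an entry of $\vj$. Hence the relation comes
from $p+\ell\cdot\bp=p'$, at most two positive $n$ occur, and $\sum_{n>0}a_nn=0$. Since $t_n/n$ is
strictly decreasing, $a=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}

The existence results follow from the next theorem, which is proved in Sections
\ref{sec:floq}--\ref{sec:iter}.

\begin{thm}{\bf (KAM theorem for a fixed equation)}\label{KAM}
There is $n_0$, depending only on $\nu$ and $\bar s$, with the following property. If $\Delta\ne0$ and $\vj$
is non-resonant up to order $n_*:=\max\{n_0+1,4\Lambda\}$, then $\vj$ is persistent.
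\end{thm}

\subsection{Proof of Theorem \ref{thm:B}}

The function $\Delta$ is analytic and algebraic over $\Q$ in $(\gamma,e^{-h})\in\R\times(0,1)$. In item 1
it does not vanish, by Lemma \ref{lem:twist}-1 and transcendence. For item 2, let $\mathcal D$ be the set
of zeros of $h\mapsto\Delta(1,h)$, which is finite by the same lemma. If $h\notin\mathcal D$, then
$\Delta(\cdot,h)$ is not identically zero; for $h=\infty$ use Lemma \ref{lem:twist}-2. So it does not
vanish at transcendental values.

Lemma \ref{lem:nonres} and Theorem \ref{KAM} now give persistence. Since $\Lambda$ is locally bounded
and non-resonance up to a given order is an open condition, Theorem \ref{KAM} also applies to nearby
parameters. \qed

\subsection{Proof of Theorem \ref{thm:A}}

{\sc Step 1: the order $n_*$ is bounded.}
The number $\Lambda$ is invariant under the scaling
\[
(k,\lambda,\gamma,h)\mapsto(k/R,\ \lambda/\sqrt R,\ \gamma_R,\ h_R)\,,\qquad\gamma_R:=\gamma/\sqrt R\,,\quad h_R:=hR\,,
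\]
after which the wave numbers lie in $R^{-1}\Z$. Let $\mathcal K\subset[-1,1]^\nu$ be a compact set of
vectors with nonzero entries of distinct moduli, on which $\Delta\ne0$ for the parameters $(0,\infty)$.
By Lemma \ref{lem:twist}-3 we may take for $\mathcal K$ a finite union of cubes of almost full measure.
For $\vj/R\in\mathcal K$ and $R$ large, $\Delta\ne0$ and the scaled matrix $\hA^{-1}$ is bounded.

We claim that the scaled vectors $\beta_p$ are bounded too. It suffices to consider sequences with
$R\to\infty$ along which $q=\pm p_b$ converges, $k_q>0$, and $k>0$ has a limit in $[0,\infty]$. If the
limit is $\infty$, use Lemma \ref{lem:asym}. If it is finite and different from $0$ and $\lim k_q$, use
continuity. In the two remaining cases, note that $1\le|\coth(h_Rk')|\le\coth h$ for all nonzero
$k'\in R^{-1}\Z$.

Let $k-k_q\to0$, with $k\ne k_q$. Then $\sK(p-q)\to0$. If $p,q$ are on the same branch, the quotient
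$(\lambda-\lambda_q)/(k-k_q)$ is bounded, so $v(p-q)\to0$ and $d(p-q)\to-1$. If they are on opposite
branches, $v(p-q)$ is bounded and $|d(p-q)|\to\infty$. In both cases $Q(p,q)$ is bounded.

Let $k\to0$. Since $|\gamma_R|\le|\gamma|\sqrt k$, we have $|\lambda|\asymp\sqrt k$. The functions
$T(p,\pm q)$ are bounded, and $(k_q\pm k)\,d(q\pm p)=\pm2v(q)\lambda+O(k)$. Hence $Q(p,q)=O(k^{-1/2})$,
while $|k/v(p)|\le\sqrt k$. This proves the claim.

Thus $n_*\le n_{\mathcal K}$ for $R$ large. Remove from $\mathcal K$ a set of small measure, so that
$\sum\ell_a\sqrt{|x_a|}\ne0$ for $x\in\mathcal K$ and $0<|\ell|\le n_{\mathcal K}$. In the original
variables we then have
\begin{equation}\label{dopp}
|\vO\cdot\ell|\ge c\sqrt R\,,\qquad0<|\ell|\le n_{\mathcal K}\,,\quad\vj\in R\mathcal K\,.
\end{equation}

{\sc Step 2: counting resonances.}
Fix such an $\ell$, say with $\ell_1\ne0$. It remains to show that only $o(R^\nu)$ integer vectors
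$\vj\in R\mathcal K$ admit $p,p'\in\Gamma^*$ with $p+\ell\cdot\bp=p'$. By \eqref{dopp} this equation
implies $|\lambda-\lambda'|\asymp\sqrt R$. Since $|k-k'|\le CR$, it follows that $|k|\le CR$.

Fix $j_2,\dots,j_\nu$, and regard $n:=j_1$ and $k$ as real variables. The solutions form a subset of the
$(n,k)$-plane, and these sets form a family definable in $\R_{\exp}$. This structure is o-minimal
\cite{Wi}. By cell decomposition \cite{vdD}, each member with empty interior is a union of a uniformly
bounded number of points, segments and strictly convex arcs. By Jarn\'ik's theorem \cite{Ja}, a strictly
convex arc in a square of side $CR$ contains $O(R^{2/3})$ lattice points. Points and vertical segments
contribute $O(1)$ values of $n$.

We show below that on a non-vertical segment $p$ or $p'$ equals $\pm p_1$. Such segments therefore
contain no resonance. They also have finitely many slopes, so the interior is empty. The number of
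resonant $\vj$ is thus $O(R^{\nu-1/3})$, and Theorem \ref{KAM} concludes the proof.

{\sc Step 3: segments.}
On the segment let $k=an+b$ and $k'=a'n+b'$, where $a'-a=\ell_1$. Then
\begin{equation}\label{seg}
\ell_1\Omega_n+C_*+\lambda-\lambda'\equiv0\,,\qquad C_*:=\sum_{i\ge2}\ell_i\Omega_{j_i}\,.
\end{equation}
If $h=\infty$, each non-constant frequency in \eqref{seg} has the form
$\epsilon\gamma/2\pm\sqrt{\epsilon k+\gamma^2/4}$, where $\epsilon=\sgn k$. We call $\epsilon_0,\epsilon,\epsilon'$
the signs of $n,k,k'$. If $h<\infty$, the roots of the dispersion relation continue to two odd analytic
functions of $k\in\R$, so \eqref{seg} continues to all real $n$. As $|n|\to\infty$ the frequencies
differ from the algebraic expressions above by exponentially small terms. Hence \eqref{seg} holds for
these algebraic expressions in both cases.

Suppose $a=0$; the case $a'=0$ is symmetric. The two remaining radicals must cancel. Their leading
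terms give $\ell_1^2=|\ell_1|$. Then the radicands coincide, and $p'=\ell_1p_1=\pm p_1$.

Suppose $aa'\ne0$. The constant term at infinity gives
$C_*+\frac\gamma2(\ell_1\epsilon_0+\epsilon-\epsilon')=0$. For $R$ large, \eqref{dopp} forces
$\ell_2=\dots=\ell_\nu=0$. So $C_*=0$ and $b=b'$.

If $\gamma\ne0$, it follows that $\ell_1\epsilon_0=2\epsilon'=-2\epsilon$, and hence
$\epsilon k+\epsilon'k'=2\epsilon_0n$. By strict concavity of the square root the three radicands are
equal, and $p'=-p=\pm p_1$.

If $\gamma=0$, then $h<\infty$. The branch point $n=0$ of the first radical forces $b=0$. So \eqref{seg}
reads $\ell_1f(n)\pm f(an)\pm f(a'n)\equiv0$, where $f(k):=k\sqrt{\tanh(hk)/k}$. Since $f$ is not a
polynomial, $\ell_1\pm|a|^r\pm|a'|^r=0$ for infinitely many $r$. This gives $|a|=|a'|=1$ and
$|\ell_1|=2$, and again $p'=-p=\pm p_1$. \qed

\subsection{Proof of Theorem \ref{thm:C}}

Let $\varkappa:=\sqrt{(n_1+2n_2)/6}$. Then $n_1=4\varkappa^2-2\gamma\varkappa$ and
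$n_2=\varkappa^2+\gamma\varkappa$. Hence $p_1=(n_1,2\varkappa)$, $-p_2=(n_2,-\varkappa)$, and
$p_*:=2p_1-p_2=(2n_1+n_2,3\varkappa)$ belongs to $\Gamma^\perp$.

We compute $\cV_*:=\cV(p_1,p_1,-p_2,-p_*)$, which is homogeneous of degree four in $(\varkappa,\gamma)$. For
$\varkappa=1$ the ingredients of \eqref{vertex} are as follows, and the second pairing occurs twice:
\[
\begin{array}{c|c|c|c|c}
\text{pair}&\sK&d&(v_i+v_j)(v_{i'}+v_{j'})&T\cdot T\\\hline
p_1,\,p_1&8-4\gamma&2/(2-\gamma)&(4-\gamma)(2-\gamma)&(\gamma^2-8\gamma+8)(\gamma^2-6\gamma-8)\\
p_1,\,-p_2&5-\gamma&-4/(5-\gamma)&(1-\gamma)(5-\gamma)&(\gamma^2-2\gamma-4)(\gamma^2-6\gamma+4)
\end{array}
\]
The first sum in \eqref{vertex} equals $138-150\gamma+36\gamma^2+6\gamma^3-\frac32\gamma^4$, and the second
equals $138-150\gamma+36\gamma^2$. Therefore $\cV_*=\frac32\gamma^3(4\varkappa-\gamma)$. This is not zero,
because $\gamma\ne0$ and $\gamma<2\varkappa$.

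Expand $(\eta,\psi)=\sum_{p\in\Gamma}a_pe^{\im kx}w_p^0$, and fix $p$. The divisors
$\lambda-\lambda'-\lambda''$ with $k'+k''=k$ are bounded away from zero. Indeed they do not vanish, by Lemma
\ref{lem:triad}, and they tend to $\lambda$ or $\pm\infty$. So we can add a continuous quadratic form to $a_p$
and obtain a function $\zeta_p$ such that, along solutions of size $\e$,
\[
\dot\zeta_p=-\im\lambda\zeta_p+\mathcal N_p(\eta,\psi)+O(\e^4)\,,
\]
where $\mathcal N_p$ is a continuous cubic form on a fixed Sobolev space.

Suppose that a sequence as in the theorem exists, and put $\e:=|I|^{1/2}$. Since $\vj$ and $\tO$ are
linearly independent, all the phase shifts of $U$ give solutions. Evaluate the last identity on
$U(\vj x-\vf)$ and take the coefficient of $e^{-\im\ell\cdot\vf}$:
\[
\im(\lambda-\tO\cdot\ell)\,\zeta_{p,\ell}=\mathcal N_p(U_I^{\rm lin})_\ell+o(\e^3)\,.
\]
For $p=p_a$ and $\ell=e_a$ we have $|\zeta_{p,\ell}|\asymp\e$, so $\tO-\vO=O(\e^2)$. For $p=p_*$ and
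$\ell=(2,-1)$ we have $\zeta_{p,\ell}=o(\e)$, so $\mathcal N_{p_*}(U_I^{\rm lin})_\ell=o(\e^3)$. But this
coefficient is the obstruction to the third order Stokes expansion in the harmonic $(2,-1)$. By
\eqref{third} it is a fixed nonzero multiple of $\cV_*I_1\sqrt{I_2}$. This is a contradiction. \qed

\section{Approximate Floquet solutions}\label{sec:floq}

We now assume the hypotheses of Theorem \ref{KAM}. Fix $\delta>0$ and write $I=\e^2\xi$, with
$\xi\in[\delta,1]^\nu$. The exponents
\[
\tau:=\nu+3\ \ll\ C_0\ \ll\ A_0\ \ll\ s_1\ \ll\ C_1\ \ll\ L\ \ll\ A_1\ \ll\ M\ \ll\ s_2\ \ll\ A_2\ \ll\ n_0
\]
are chosen from left to right, depending only on $\nu$ and $\bar s$. We let $C_0$ increase finitely
many times. Multiplicative constants may depend on all the fixed data, and $\e$ is chosen last. The
scales are
\[
N_0:=\e^{-1/10}\,,\qquad N_{n+1}:=N_n^L\,,\qquad\sigma_n:=N_n^{-3/4}\,,\qquad r_n:=N_n^{-C_1}\,.
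\]

An {\it approximation of level $n$} is attached to a cube $\cQ\subset[\delta,1]^\nu$ of side between
$r_n/2$ and $r_n$. It consists of $\bu_n$ and of pairs $(w_p,\mu_p)_n$, for $p\in\Gamma^\perp$ with
$0<k\le N_n$. They are holomorphic in $\xi$ on the complex $r_n$-neighborhood $\widetilde\cQ$ of $\cQ$, and
symmetric for real $\xi$. A superscript $1$ on a norm means that the first $\xi$-derivatives are
included. On $\widetilde\cQ$ we require:
\begin{itemize}
\item[$({\bf P1})_n$] $\|F(\bu_n)\|_{\sigma_n}\le N_n^{-A_2}$ and
$\|(\cL-\im\mu_p)w_p\|_{\sigma_n}\le N_{n+1}^{-A_1}$.
\item[$({\bf P2})_n$] If $n\ge1$, the cube lies in the cube of an approximation of level $n-1$, and
\[
\|\bu_n-\bu_{n-1}\|^1_{\sigma_n,s_2}\le N_{n-1}^{-A_2/2}\,,\qquad
\|(w_p,\mu_p)_n-(w_p,\mu_p)_{n-1}\|^1_{\sigma_n,s_1}\le N_n^{-A_1/2}\quad(0<k\le N_n)\,.
\]
\item[$({\bf P3})_n$] If $n\ge1$, then $|\omega\cdot\ell|,\ |\tO\cdot\ell|\ge\frac12N_n^{-\tau}$ for
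$0<|\ell|\le2N_n$.
\end{itemize}
At level $0$ we use the polynomials of Lemma \ref{lem:formal}, which satisfy $({\bf P1})_0$. We now
define the remaining pairs of level $n$, some of which enter $({\bf P2})_{n+1}$.

\paragraph{High modes.}
Let $k>N_n$. Replace for a moment $\cT$ by $-\im$, drop $\pi_0^\perp$, and put $k=\lambda^2-\gamma\lambda$.
Then $(\fa^{-1}(\varpi-\gamma),-\im)\,e^{\im S}$ is a Floquet solution in sector $k$, with exponent $\mu$,
provided that
\begin{equation}\label{ricc}
\varpi=\mu-\pa_tS\,,\qquad
\fa^{-1}\varpi(\varpi-\gamma)+\im\pa_t\big(\fa^{-1}(\varpi-\gamma)\big)=\lambda^2-\gamma\lambda+\pa_\alpha S\,.
\end{equation}
Insert $(\varpi,S,\mu)=\sum_{r=-1}^M\lambda^{-r}(\varpi_r(\theta),b_r(\theta),c_r)$ in the second equation. The
two highest orders give
\begin{equation}\label{ricc01}
\varpi_{-1}=\sqrt\fa\,,\qquad
2\varpi_0=\gamma(1-\sqrt\fa)+\sqrt\fa\,\pa_\alpha b_{-1}+\im\pa_t\log\sqrt\fa\,.
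\end{equation}
In general the order $\lambda^{1-r}$ expresses $\varpi_r$ as a polynomial in $\fa^{\pm1/2}$, the earlier
coefficients, and their derivatives. After each $\varpi_r$ we define
\[
c_r:=\langle\varpi_r\rangle\,,\qquad b_r:=\pa_t^{-1}\Pi(c_r-\varpi_r)\,,
\]
where $\Pi:=\Pi_{2N_n}$ if $n\ge1$ and $\Pi:=\Pi_{n_0}$ if $n=0$. We write $b:=b_{-1}$ and set
\[
\mu_p:=\mu\,,\qquad w_p:=k^{-1/2}\,\pi_0^\perp\big[(\fa^{-1}(\varpi-\gamma),-\im)\,e^{\im S}\big]\,.
\]
For real $\xi$ the functions $\varpi_r$ and $\im b_r$ have real Fourier coefficients. So the pair is
symmetric. Moreover $b$ is real valued.

\paragraph{Negative and tangential modes.}
For real $\xi$ and $p\in\Gamma^\perp$ put $(w_{-p},\mu_{-p}):=(-\overline{w_p},-\mu_p)$. Put $\mu_0:=0$. Let
\[
E_a:=P'\pa_{\theta_a}u\,,\qquad E_a':=P'\xi_a\pa_{\xi_a}u\,.
\]
Differentiate $F(\bu_n)$ and use \eqref{dF}, $({\bf P1})_n$ and Cauchy's estimate. For $\xi\in\cQ$ this gives, in
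the norm $\|\cdot\|_0$,
\begin{equation}\label{jordan}
\cL E_a=O(N_n^{-A_2/2})\,,\qquad\cL E_a'=\xi_a\pa_{\xi_a}\tO\cdot E+O(N_n^{-A_2/2})\,.
\end{equation}
Let $w_{\pm p_a}$ be the constant multiple of $I_a^{-1/2}e^{\mp\im\theta_a}(E_a'\mp\frac\im2E_a)$ which equals
$w^0_{\pm p_a}+O(\e)$. For each $\vf$, the two functions $e^{\pm\im j_a\alpha}w_{\pm p_a}$ span the same
space as $E_a,E_a'$.

\begin{lem}\label{lem:wkb}
Consider an approximation of level $n$, and put $N:=N_{n+1}$, $\sigma:=\sigma_{n+1}$.
\begin{enumerate}
\item If $p\in\Gamma^\perp$, $0<k\le N^{5/4}$, $\xi\in\widetilde\cQ$ and $|{\rm Im}\,\xi|\le N^{-1}$, then
\[
\|(w_p,\mu_p)\|^1_{4\sigma}\le N^{C_0}\,,\qquad\|(\cL-\im\mu_p)w_p\|_{4\sigma}\le N^{-A_1}\,.
\]
\item For real $\xi$ and all $p\in\Gamma$ we have $w_p=\pi_0^\perp\big(e^{\im\lambda b}\sM(k)\chi_p\big)$, with
$\|b\|_{0,s_1}+\|\chi_p-e_p\|_{0,s_1}\le\e^{1/2}$.
\item In $C^1(\cQ)$, uniformly in $n$, $\cQ$ and $p\in\Gamma^\perp$,
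\[
\tO=\vO+\e^2\sA\xi+o(\e^2)\,,\qquad\frac\omega{c_{-1}}=\vO+\e^2\hA\xi+o(\e^2)\,,\qquad
\frac{\mu_p}{c_{-1}}=\lambda+\e^2\beta_p\cdot\xi+o(\e^2)\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
{\sc The coefficients.}
By $({\bf P2})$ and Taylor's formula, $\fa$ is a fixed polynomial in $(z,\bar z)$ of degree at most $n_0$,
plus a remainder $O(N_0^{-A_2/2})$ in $\|\cdot\|^1_{\sigma_n,s_2-C_0}$. The same is true of $\omega$. Products,
analytic functions and derivatives preserve this structure.

So does $\pa_t^{-1}\Pi$. On the polynomial part its divisors are close to $\vO\cdot\ell\ne0$, and they can be
expanded in $I$. On the remainder, $({\bf P2})$ and $({\bf P3})$ at all levels up to $n$ give
$|\omega\cdot\ell|\ge\frac14(N_1|\ell|^L)^{-\tau}$ for the harmonics kept by $\Pi$. So the remainder loses a factor
$CN_1^{2\tau}$ and $2L\tau+1$ derivatives. After $M+2$ steps the remainders are still $O(N_0^{-A_2/4})$ in
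$\|\cdot\|^1_{\sigma_n,s_2/2}$.

At $z=0$ we have $\varpi=\lambda$ and $S=0$, and the average of a polynomial depends only on $I$. Hence, in
this norm,
\begin{equation}\label{coef}
b_r\,,\ \varpi_r-\delta_{r,-1}=O(\e)\,,\qquad c_r-\delta_{r,-1}=O(\e^2)\,.
\end{equation}
At first order, for the mode $q$, we have $\sqrt\fa-1=-\se Y/2$ and $\pa_\alpha b=\vs(\sqrt\fa-1)$. So
\eqref{ricc01} and Lemma \ref{lem:shift} give
\begin{equation}\label{c0}
c_{-1}=1+\sum_bc'(p_b)I_b+O(\e^4)\,,\qquad
c_0=\sum_b\big(\tfrac14\vs\se^2-\tfrac\gamma2c'\big)(p_b)\,I_b+O(\e^4)\,.
\end{equation}
In the width $\sigma_n/2$, the tails $({\rm Id}-\Pi)\varpi_r$ are $O(\exp(-N_n^{1/4}))$ if $n\ge1$, and
$O(\e^{n_0+1})$ if $n=0$. Compare the recursions of two consecutive levels $i$ and $i+1\le n$. Each
inversion loses at most $CN_{i+1}^{2\tau+1}$, so by $({\bf P2})$
\begin{equation}\label{levels}
\|(\varpi_r,b_r,c_r)_{i+1}-(\varpi_r,b_r,c_r)_i\|^1_{\sigma_{i+1},s_2/2}\le N_i^{-A_2/4}\,.
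\end{equation}

{\sc Item 1.}
Let $k>N_n$. Since $b$ is real for real arguments, ${\rm Im}(\lambda b)$ is bounded on the strip of width
$4\sigma$. Therefore $\|e^{\im S}\|_{4\sigma,s}\le Ck^{(s+\nu+1)/2}$ for $s\le s_2/3$, which gives the first bound.

The second equation in \eqref{ricc} holds up to $O(|\lambda|^{-M})$, and the first holds up to the tails.
The difference $k-\lambda^2+\gamma\lambda$ is exponentially small in $k$. It remains to estimate the operators we
neglected, namely $\mathcal R(u)$, $\cT(0)+\im$ and $\pi_0$. For $f$ in sector $k$,
\[
\|\langle D\rangle^{-M}f\|_{4\sigma,s}+\|1_{D\le k/2}f\|_{4\sigma,s}\le Ck^{-M}\|f\|_{4\sigma,s+M}\,.
\]
By Lemma \ref{lem:DN} they contribute $O(k^{C_0-M/2})$. As $M\gg LA_1$, the total error is at most $N^{-A_1}$.

For $k\le N_n$ the second bound is $({\bf P1})_n$. The first follows from $({\bf P2})$, together with Lemma
\ref{lem:formal} or the case just treated at an earlier level.

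{\sc Items 2 and 3.}
For $k>N_n$ they follow from \eqref{coef}, \eqref{c0} and \eqref{betalim}, because $k\ge N_0\to\infty$. Let
$N_i<k\le N_{i+1}$ with $i<n$. By $({\bf P2})$ the pair differs by $O(N_{i+1}^{-A_1/2})$ from the WKB pair of level
$i$, and \eqref{levels} compares the latter with the WKB pair of level $n$. These errors remain $o(\e^2)$ after
multiplication by $e^{-\im\lambda b}\sM(k)^{-1}$, since $A_1\gg s_1$. For $k\le N_0=\e^{-1/10}$, for the
tangential modes, and for $\omega$ and $\tO$, use Lemmas \ref{lem:formal} and \ref{lem:shift} with $({\bf P2})$.
\end{proof}

\section{Approximate inverse}

We first show that the functions $e^{\im k\alpha}w_p$ form a Riesz basis. Let $\xi$ be real and
$\Theta\in[1,\infty]$. Put $\lambda^\Theta:=\sgn(\lambda)\min\{|\lambda|,\Theta\}$. Let $\mathcal W(\vf)$ map the basis vector of
$\ell^2(\Gamma)$ with index $p$ to the function of $\alpha$
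\[
\pi_0^\perp\big(e^{\im k\alpha+\im\lambda^\Theta b(\theta)}\,\sM(k)\chi_p(\theta)\big)\,,\qquad\theta=\vj\alpha-\vf\,.
\]

\begin{lem}{\bf (Riesz basis)}\label{lem:frame}
The map $\mathcal W(\vf):\ell^2(\Gamma)\to\mathcal H$ is an isomorphism, and $\|\mathcal W^{\pm1}\|\le C$. If
$\Theta<\infty$, then $\|\pa_\vf^\beta\mathcal W^{\pm1}\|\le C\Theta^{|\beta|}$ for $|\beta|\le s_1-5$.
\end{lem}

\begin{proof}
We use only Lemma \ref{lem:wkb}-2. Fix a branch, and consider functions
$f_k:=e^{\im k\alpha+\im\lambda^\Theta b}a_k$ with $\|a_k\|_{C^4}\le1$. Two values of $\lambda^\Theta$ differ by at most
$C|k-k'|^{1/2}$. So four integrations by parts give $|(f_k,f_{k'})_{L^2}|\le C\langle k-k'\rangle^{-2}$. Hence
$e^{\im k\alpha}\mapsto f_k$ is bounded on $L^2$.

Let $J_b$ be this operator for $a_k=1$, with $J_b1:=1$. The same computation gives
$J_b^*J_b={\rm Id}+O(\e^{1/2})$. If $\Theta<\infty$, the path $t\mapsto J_{tb}$, $0\le t\le1$, is continuous in norm,
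and it consists of operators bounded below. So $J_b$ is invertible, and $\|J_b^*f\|\ge\frac12\|f\|$. If $f$ is a
trigonometric polynomial, the Fourier coefficients of $J_b^*f$ are $O(k^{-2})$ uniformly in $\Theta$. So the last
inequality passes to the limit $\Theta=\infty$, and $J_b$ is invertible in that case too. Since $J_b1=1$, the
operator $\pi_0^\perp J_b$ is invertible on $L_0^2$.

Let $\mathcal W'$ be defined like $\mathcal W$, but without $\sM(k)$. By the first paragraph it is an $O(\e^{1/2})$
perturbation of the direct sum of the two operators $\pi_0^\perp J_b$. So it is an isomorphism onto
$L_0^2\times L_0^2$.

The entry of $\sM(D)^{-1}\mathcal W-\mathcal W'$ in row $k+n$ and column $p$ is $\sM(k+n)^{-1}\sM(k)-{\rm Id}$, applied
to the $n$-th Fourier coefficient of $e^{\im\lambda^\Theta b}\chi_p$. The derivatives of this function of order
$r=1,\dots,5$ are $O(\e^{1/2}|k|^{r/2})$. By \eqref{Mk} the entry is therefore bounded by
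\[
C\e^{1/2}|k|^{-1/2}\big(1+|n|\,|k|^{-1/2}\big)^{-4}\,.
\]
The row sums and the column sums are $O(\e^{1/2})$, and Schur's test proves the first claim.

Applying $\pa_\vf^\beta$ replaces $\chi_p$ by an amplitude of size $C\Theta^{|\beta|}$ in $C^5$. The same two estimates
then bound $\pa_\vf^\beta\mathcal W$, and Leibniz' rule bounds $\pa_\vf^\beta\mathcal W^{-1}$.
\end{proof}

Keep the notation $N=N_{n+1}$, $\sigma=\sigma_{n+1}$. We call $\xi_0\in\cQ$ {\it good} if the frequencies of level
$n$ satisfy at $\xi_0$
\begin{equation}\label{meln}
|\omega\cdot\ell|\,,\quad|\tO\cdot\ell|\,,\quad|\omega\cdot\ell+\mu_p-\mu_{p'}|\ \ge\ N^{-\tau}
\end{equation}
for all $0<|\ell|\le2N$ and $p,p'\in\Gamma^*$ with $|k|\le N$ and $k'=k+\vj\cdot\ell$.

\begin{prop}{\bf (Approximate inverse)}\label{prop:inv}
Let $\xi_0$ be good. Let $\mathbb D$ be one of the following operators, evaluated at $\xi_0$:
\begin{itemize}
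\item[(a)] $(\hat w,\hat\mu)\mapsto(\cL-\im\mu_p)\hat w-\im\hat\mu w_p$ in sector $k$, where $p\in\Gamma^\perp$ and
$0<k\le N$;
\item[(b)] $dF(\bu_n)$, acting from the parity (odd, even, odd) to the parity (even, odd, even).
\end{itemize}
There is a linear map $\bT$, compatible with the symmetry, which sends trigonometric polynomials of degree
at most $N$ to ones of degree at most $2N$, such that
\[
\|\bT f\|_{2\sigma}\le N^{C_0}\|f\|_{2\sigma}\,,\qquad\|\mathbb D\bT f-f\|_{2\sigma}\le\tfrac14\|f\|_{2\sigma}\,.
\]
\end{prop}

\begin{proof}
Put $K:=1/\sigma=N^{3/4}$. The norms are weighted $\ell^1$ norms. So it suffices to treat a function $f$ with
$\|f\|_0=1$ which has the single harmonic $\ell_0$ in case (a), or the harmonics $\pm\ell_0$ in case (b). We
construct $\bT f$ such that
\begin{equation}\label{unw}
\deg\bT f\le|\ell_0|+6K\,,\qquad\|\bT f\|_0\le N^{C_0}\,,\qquad\|\mathbb D\bT f-f\|_0\le N^{-A_0}\,.
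\end{equation}
The first two properties give the bound on $\bT$, and also
$\|\mathbb D\bT f-f\|_{4\sigma}\le N^{C_0}e^{4\sigma|\ell_0|}$. The inequality
$\|\cdot\|_{2\sigma}^2\le\|\cdot\|_0\|\cdot\|_{4\sigma}$ then gives the second bound. Averaging $\bT$ with its conjugate,
with respect to the real structures of Section 3, makes it compatible with the symmetry.

{\sc Case (a).}
Apply Lemma \ref{lem:frame} with $\Theta=C\sqrt N$, where $C$ is so large that $\lambda^\Theta=\lambda$ for all the
modes occurring in \eqref{meln}. The operator $\mathcal W$ respects the orthogonal decomposition into sectors.
Hence $f=\sum a_{p'\ell}\,e^{\im\ell\cdot\theta}w^\Theta_{p'}$, where $k'=k+\vj\cdot\ell$ and $w^\Theta_{p'}$ denotes the
columns of $\mathcal W$. By the bounds on $\pa_\vf^\beta\mathcal W^{-1}$,
\[
|a_{p'\ell}|\le N^{C_0}\big(1+|\ell-\ell_0|/\sqrt N\big)^{5-s_1}\,.
\]
Discard the terms with $|\ell-\ell_0|>K$. The error is $O(N^{C_0-s_1/4})$, and in the remaining terms
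$w^\Theta_{p'}=w_{p'}$.

Let $p'\in\Gamma^\perp$. By Lemma \ref{lem:wkb}-1, the operator $\cL-\im\mu_p$ multiplies
$e^{\im\ell\cdot\theta}w_{p'}$ by $-\im(\omega\cdot\ell+\mu_p-\mu_{p'})$, up to an error $N^{-A_1}$. For $\ell\ne0$ we
divide by this number, using \eqref{meln}. For $\ell=0$ and $p'\ne p$ the two modes lie on opposite branches, so
the divisor is bounded below. The term $(\ell,p')=(0,p)$ determines $\hat\mu$.

The tangential terms are combinations of $e^{\im\ell\cdot\theta}E_a$ and $e^{\im\ell\cdot\theta}E_a'$, with
$k+\vj\cdot\ell=0$. By \eqref{jordan}, $\cL-\im\mu_p$ acts on them, up to a negligible error, as a triangular matrix
with diagonal $-\im(\omega\cdot\ell+\mu_p)$. We invert it using \eqref{meln} with $p'=0$. The normalization of the
$E_a$ costs a power of $\e^{-1}\le N$.

Finally we truncate the solution at degree $|\ell_0|+2K$. Since $\|w_{p'}\|_{0,s_1}\le N^{C_0+s_1/2}$, the error
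is again $O(N^{C_0-s_1/4})$. This proves \eqref{unw}.

{\sc Case (b).}
We use \eqref{dF}, whose last term is negligible by $({\bf P1})_n$. The operators $P^{\pm1}$ and $\mathcal C$ are
controlled in the width $\sigma_n$. So after each of them we may truncate at $K$ more degrees, with an error
$N^{C_0}e^{-\sigma_nK}$.

Let $(f_1,f')$ be the truncation of $Pf$. Apply the argument of case (a) to $f'$, with $p=0$. Now the tangential
terms with $\ell=0$ are the only ones that cannot be inverted. We obtain $w$ and
$\zeta,\zeta'\in\mathbb C^\nu$ such that $f'=\cL w+\zeta\cdot E+\zeta'\cdot E'$, up to the errors above. Put
$\hat\omega+\hat m\vj:=-\zeta$. In the first component of \eqref{dF}, choose $\hat m$ to match the average, and solve
for $\kappa$ using \eqref{meln}. With $\hat u$ the truncation of $P^{-1}(\kappa,w)$ we get
\[
dF[\hat u,\hat\omega,\hat m]=f-P^{-1}(0,\zeta'\cdot E')+O(N^{-A_0-1})\,.
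\]
The term containing $\zeta'$ has the parity of $u$, which is opposite to that of $f$. It disappears when we
project the equation on the parity of $f$ and $\hat u$ on the parity of $u$. This proves \eqref{unw}.
\end{proof}

\section{Proof of Theorem \ref{KAM}}\label{sec:iter}

\begin{lem}{\bf (Measure estimate)}\label{lem:meas}
In a cube of level $n$, the points which are not good have relative measure at most $C/N_{n+1}$.
\end{lem}

\begin{proof}
For $|\ell|\le n_*$ the conditions \eqref{meln} hold everywhere, by non-resonance, \eqref{lowdiv} and Lemma
\ref{lem:wkb}-3. Let $|\ell|>n_*\ge4\Lambda$. By the same lemma, the gradient of
$(\omega\cdot\ell+\mu_p-\mu_{p'})/c_{-1}$ is
\[
\e^2\hA^\top\big(\ell+\hA^{-\top}(\beta_p-\beta_{p'})\big)+o(\e^2|\ell|)\,.
\]
So one fixed partial derivative has modulus at least $c\e^2$ on the whole cube. The same holds for
$\omega\cdot\ell/c_{-1}$, and for $\tO\cdot\ell$ because $\det\sA\ne0$. Each of the $O(N^{\nu+1})$ conditions therefore
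fails on a set of relative measure at most $CN^{-\tau}\e^{-2}r_n^{-1}\le CN^{1-\tau}$. Recall that $\tau=\nu+3$.
\end{proof}

\begin{lem}{\bf (Iterative step)}\label{lem:step}
Let $\cQ$ carry an approximation of level $n$. Let $\cQ'\subset\cQ$ be a cube of side between $r_{n+1}/2$ and
$r_{n+1}$ which contains a good point $\xi_0$. Then $\cQ'$ carries an approximation of level $n+1$. Moreover
$u_{n+1}-u_n$ has degree at most $2N_{n+1}$, and
\begin{equation}\label{fast}
\|\bu_{n+1}-\bu_n\|_0\le N_{n+1}^{C_0}\sup_{\widetilde\cQ}\|F(\bu_n)\|_{\sigma_n}\,,\qquad
\|F(\bu_{n+1})\|_{\sigma_{n+1}}\le\exp(-N_{n+1}^{1/4})\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\bT$ be the map of Proposition \ref{prop:inv}(b), frozen at $\xi_0$. Let $\xi$ lie in the complex
$2r_{n+1}$-neighborhood of $\cQ'$. On polynomials of degree at most $N$ consider the map
\[
f\mapsto f-\Pi_NF(\bu_n(\xi)+\bT f)\,.
\]
We restrict it to the ball of radius $\varrho:=2\sup\|F(\bu_n)\|_{2\sigma}$ for the norm $\|\cdot\|_{2\sigma}$. Since $F$
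is holomorphic and $\pa_\xi\bu_n$ is bounded, the differential of this map has norm at most
\[
\tfrac14+N^{C_0}(r_{n+1}+\varrho)\le\tfrac12\,.
\]
So there is a unique fixed point, which is holomorphic in $\xi$. Put $\bu_{n+1}:=\bu_n+\bT f$. By uniqueness it is
symmetric for real $\xi$. We have $\Pi_NF(\bu_{n+1})=0$ and $\|F(\bu_{n+1})\|_{2\sigma}\le1$. Hence
$\|F(\bu_{n+1})\|_\sigma\le e^{-\sigma N}$, and \eqref{fast} holds. The bound on the degree and Cauchy's estimate give
\[
\|\bu_{n+1}-\bu_n\|^1_{\sigma,s_2}\le CN^{C_0+s_2+C_1}N_n^{-A_2}\le N_n^{-A_2/2}\,.
\]
Together with \eqref{meln} and $C_1\gg\tau$, this also yields $({\bf P3})_{n+1}$.

Now let $p\in\Gamma^\perp$, $0<k\le N$. Apply the same argument to the map
$(w,\mu)\mapsto(\cL(\bu_{n+1})-\im\mu)w$, starting from $(w_p,\mu_p)_n$ and using Proposition \ref{prop:inv}(a). By
Lemma \ref{lem:wkb}-1 and the smallness of $\bu_{n+1}-\bu_n$, the initial error is at most $2N^{-A_1}$. For the same
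reasons the differential again has norm at most $\frac12$. The new error is at most
$e^{-\sigma N}\le N_{n+2}^{-A_1}$. The increment is at most $CN^{C_0+s_1+C_1-A_1}\le N^{-A_1/2}$ in
$\|\cdot\|^1_{\sigma,s_1}$. This proves $({\bf P1})_{n+1}$ and $({\bf P2})_{n+1}$.
\end{proof}

\paragraph{Existence.}
Divide $[\delta,1]^\nu$ into cubes of level $0$. At each step subdivide the cubes, and keep those which contain a
good point. Let $\mathcal G_{\e,\delta}$ be the set of points which are kept at all levels. By Lemmas \ref{lem:meas}
and \ref{lem:step}, its complement in $[\delta,1]^\nu$ has measure at most $C\sum_{n\ge1}N_n^{-1}\le\e$.

For $\xi\in\mathcal G_{\e,\delta}$, the sequence $\bu_n$ converges to a symmetric solution $\bu$ of $F(\bu)=0$, and
$\|\bu-\bu_0\|_{0,s_2}\le\e^3$. By \eqref{fast} the increments decay faster than every power of their degree, so
$u\in C^\infty$. By $({\bf P2})$ and $({\bf P3})$ the vector $\tO$ is Diophantine.

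The particle $\alpha$ is at $x=\alpha+mt+X(\theta)$, where $\theta=\vj\alpha-\omega t$. Therefore
$\vj x-\tO t=\theta+\vj X(\theta)$. This is a diffeomorphism of $\T^\nu$ which is $O(\e)$-close to the identity.
Composing $(y,\Psi)$ with its inverse gives a profile $U_I$ as in Definition \ref{def:pers}, with
$\|U_I-U_I^{\rm lin}\|_{H^{\bar s}}+|\tO-\vO|\le C\e^2$. Here $C$ depends only on the polynomial $\bu_0$, and not on
$\delta$.

Finally take $\e=2^{-i}$, and let $\delta=\delta_i\to0$ slowly enough. In the shell
$[0,\e^2]^\nu\setminus[0,\e^2/4]^\nu$, let $\mathcal G$ coincide with $\e^2\mathcal G_{\e,\delta}$. Then $\mathcal G$ has
density one at the origin.

\paragraph{Linear stability.}
By $({\bf P2})$ the pairs $(w_p,\mu_p)_n$ converge to exact Floquet pairs, with $\mu_p$ real. The quantities $E_a$,
$E_a'$ and $\pa_\xi\tO$ also converge, and \eqref{jordan} becomes exact. Hence the system
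$\pa_t(\rho,\phi)=\cA(\rho,\phi)$ has the solutions
\[
e^{\im(k\alpha-\mu_pt)}w_p\quad(p\in\Gamma^\perp)\,,\qquad E_a\,,\qquad E_a'-t\,\xi_a\pa_{\xi_a}\tO\cdot E\,,
\]
evaluated at $\theta=\vj\alpha-\omega t$. By \eqref{levels}, Lemma \ref{lem:wkb}-2 passes to the limit. So Lemma
\ref{lem:frame} with $\Theta=\infty$ shows that the functions $e^{\im k\alpha}w_p$, $p\in\Gamma$, form a Riesz basis of
$\mathcal H$, uniformly in time.

The Cauchy problem for this system has a unique solution, by the energy estimate for
$\int(\fa\rho^2+\phi\,\pa_\alpha\cT\phi)\,d\alpha$. Expanding the initial datum in the basis, we conclude that every
solution is bounded in $\mathcal H$ modulo the $E_a$. By the proof of Lemma \ref{lem:tri}, $(\rho,\phi)$ is the good
unknown up to a uniformly bounded change of variables, and the $E_a$ correspond to the phase shifts. This
completes the proof of Theorem \ref{KAM}. \qed

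\end{document}
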